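\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\B}{\mathbb{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ps}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\pfa}{\mathsf{PFA}}
\newcommand{\mm}{\mathsf{MM}}
\newcommand{\mrp}{\mathsf{MRP}}
\newcommand{\oga}{\mathsf{OGA}}
\newcommand{\pid}{\mathsf{PID}}
\newcommand{\ch}{\mathsf{CH}}
\newcommand{\gch}{\mathsf{GCH}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\es}{\emptyset}
\newcommand{\seq}{\subseteq}
\newcommand{\we}{\wedge}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cf}{\operatorname{cf}}
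\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Add}{\operatorname{Add}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}

\title[Martin's Maximum Preserving a Topological Property]{Martin's Maximum for Posets Preserving a Topological Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gilton showed that one can force the Proper Forcing Axiom for posets preserving a given Lindel\"of or countably tight space, while preserving that space. We prove the corresponding theorem for $\mm^{++}$ and stationary set preserving posets. It needs no cardinal arithmetic, treats many spaces at once, and applies to further properties, including those of Menger and Rothberger. For Lindel\"of and countably tight spaces, neither the class of posets nor the bound on the size of the space can be improved. We also show that Gilton's axioms always imply the Mapping Reflection Principle, and that they can contradict the Open Graph Axiom and the $P$-ideal dichotomy.
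\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A forcing axiom says that objects which could be added generically already exist. Strong forcing axioms therefore rule out many examples: under the Proper Forcing Axiom ($\pfa$) there are no Souslin trees, and many of the Lindel\"of spaces constructed from $\ch$ cannot exist. To keep such an example, one restricts the axiom to posets which do not harm it. Two questions then arise:
\begin{enumerate}
\item Can the harmless posets be iterated without harming the example at a limit stage?
\item How much of the unrestricted axiom survives?
\end{enumerate}
For a Souslin tree, Miyamoto \cite{Miyamoto} answered the first question even for semiproper posets. For topological properties the usual iterations are unsuitable. A countable support iteration of $\om_1$ two-element antichains adds a Cohen subset of $\om_1$, and this destroys the Lindel\"of property of $2^{\om_1}$, although no single step adds anything.

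Gilton \cite{Gilton} overcame this for proper posets by using Neeman's side conditions \cite{Neeman}. For a space $X$ with a property $\Phi$, he defined $\pfa_\Phi(X)$ to be the forcing axiom for proper posets which preserve that $X$ has $\Phi$. His main results \cite[Theorems 7.3 and 8.3]{Gilton} are as follows. Assume $\gch$, let $\theta$ be supercompact, let $|X|<\theta$, and let $\Phi$ be ``Lindel\"of'' or ``countably tight.'' Then there is a proper extension in which $\theta=\aleph_2$, $X$ still has $\Phi$, and $\pfa_\Phi(X)$ holds. As far as we know, these are the strongest earlier results on these axioms. He asked about the Rothberger and Menger properties and their strategic versions \cite[Question 9.3]{Gilton}. He also asked for which $X$ the axioms imply the Open Graph Axiom ($\oga$), the $P$-ideal dichotomy ($\pid$), or the failure of square \cite[Question 9.2]{Gilton}.\\

Our main result, Theorem \ref{thm:main}, replaces $\pfa$ by $\mm^{++}$ and proper posets by all stationary set preserving posets. It does not assume $\gch$, and it handles fewer than $\theta$ spaces simultaneously. The property $\Phi$ can be any of the following, which we call the \emph{listed properties}:
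\begin{itemize}
\item Lindel\"of, Menger, Rothberger;
\item countable tightness, countable fan tightness, strong countable fan tightness;
\item hereditarily Lindel\"of, hereditarily separable, c.c.c.
\end{itemize}

For Lindel\"of and countably tight spaces the theorem is optimal in two respects. In our model, the forcing axiom holds below every condition of a poset \emph{if and only if} that poset preserves stationary subsets of $\om_1$ and the given properties (Theorem \ref{thm:maximal}). Also, the hypothesis $|X|<\theta$ cannot be weakened to $|X|\leq\theta$ (Theorem \ref{thm:size}). The latter counterexample concerns Martin's Maximum. We do not know whether the size restriction is needed for $\pfa_\Phi(X)$.

As for consequences, $\pfa_\Phi(X)$ implies the Mapping Reflection Principle for every $X$ with a listed property (Theorem \ref{thm:MRP}). So square always fails. In contrast, for suitable Lindel\"of or countably tight $X$, even the $\mm^{++}$ version is consistent with the failure of both $\oga$ and $\pid$ (Theorem \ref{thm:examples}). The strategic properties are treated in Section \ref{sec:games}.

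The main tool is a preservation theorem for a mixed support iteration of arbitrary semiproper posets (Theorem \ref{thm:iteration}). Odd stages choose a natural number and have finite support. Even stages have revised countable support. The numbers make, generically, a choice which no single master condition could make correctly for all points of the space at once.

We use several ideas of others. Mixed supports go back to Mitchell \cite{Mitchell72}, and semiproper iteration to Shelah \cite{Shelah}. We follow the Boolean algebraic treatment of Donder and Fuchs \cite{Fuchs}, as developed in \cite{VAS}. Dow \cite{Dow} used Cohen reals to protect topological properties from later forcing, and Scheepers and Tall \cite{ST} showed that $\aleph_1$ Cohen reals make a Lindel\"of space Rothberger. Gilton and Holshouser \cite{GH} and, for Lindel\"of spaces, Marun \cite{Marun} proved preservation by strongly proper posets. Lambie-Hanson and Marun \cite{LHM} have recently continued this work for topological games.

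Section \ref{sec:background} puts the listed properties into a common form, and Section \ref{sec:strong} contains the single-step preservation lemmas. Section \ref{sec:mixed} introduces the iteration, and Section \ref{sec:iteration} proves the preservation theorem. The main theorem is proved in Section \ref{sec:consistency}, and its optimality in Section \ref{sec:optimal}. Section \ref{sec:applications} contains applications and questions.

\section{Background Definitions}\label{sec:background}

Let $M\prec H(\chi)$ be countable and $\Q\in M$ a poset. A condition is \emph{$(M,\Q)$-semigeneric} if it forces $M[\dot G]\cap\om_1^V=M\cap\om_1^V$. The poset is \emph{semiproper} if, for all large regular $\chi$ and all such $M$, every condition in $M$ has a semigeneric extension. Semiproper posets are \emph{stationary set preserving}, that is, they preserve stationary subsets of $\om_1$.

In a generic extension, a ground model space $(X,\tau)$ carries the topology generated by $\tau$. A poset \emph{preserves} $\Phi$ of $X$ if it forces that this space has $\Phi$.

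\begin{definition}
The \emph{forcing axiom} for $\Q$ says that any $\aleph_1$ dense subsets of $\Q$ are met by a filter. The \emph{$++$-axiom} for $\Q$ says that, given also names $\dot S_i$ ($i<\om_1$) for stationary subsets of $\om_1$, the filter $F$ can be chosen so that each set $\{\xi:\exists q\in F\ (q\Vdash\xi\in\dot S_i)\}$ is stationary.

Suppose $X$ has $\Phi$. Then $\mm_\Phi(X)$ and $\mm^{++}_\Phi(X)$ assert these respective axioms for all stationary set preserving posets which preserve $\Phi$ of $X$. We write $L$ for ``Lindel\"of'' and $CT$ for ``countably tight.''
\end{definition}

Clearly $\mm^{++}_\Phi(X)$ implies $\pfa_\Phi(X)$.

A space is \emph{Rothberger} (\emph{Menger}) if from each of countably many open covers one can select one member (finitely many members) so that the selected sets cover. It has \emph{strong countable fan tightness} (\emph{countable fan tightness}) if, whenever $x$ is in the closure of each of countably many sets, one can select one point (finitely many points) from each so that $x$ is in the closure of the selected points.

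\begin{definition}
A \emph{scheme} is a pair $\fX=(\Omega,\cA)$, where $\cA$ is a set of pairs $(\cH,K)$ with $\es\neq\cH\seq\mathcal P(\Omega)$ and $K\seq\Omega$. A set $C\seq\Omega$ is \emph{$\cH$-positive} if it meets every member of $\cH$.
\begin{enumerate}
\item $\fX$ is \emph{countably determined} if every $C\seq\Omega$ has a countable subset $C_0$ which meets $K$ whenever $(\cH,K)\in\cA$ and $C$ is $\cH$-positive. We call $C_0$ a \emph{witness} for $C$.
\item $\fX$ is \emph{selective} if for all nonempty $C_n\seq\Omega$ ($n<\om$) there are $w_n\in C_n$ such that $\{w_n:n<\om\}$ meets $K$ whenever $(\cH,K)\in\cA$ and every $C_n$ is $\cH$-positive.
\end{enumerate}
A poset \emph{preserves} $\fX$ if it forces that $\fX$ is countably determined.
\end{definition}

The pair $(\Omega,\cA)$ is not reinterpreted in an extension; only the range of the sets $C$ grows. A selective scheme is countably determined, as one sees by taking constant sequences.

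\begin{lemma}\label{lem:capture}
For each space $(X,\tau)$ and listed property $\Phi$ there is a set $\cF$ of schemes such that the following hold in $V$ and in all generic extensions.
\begin{enumerate}
\item If all members of $\cF$ are selective, then $X$ has $\Phi$.
\item If $X$ has $\Phi$, then all members of $\cF$ are countably determined.
\end{enumerate}
The converse of \textup{(2)} holds if $\Phi$ is Lindel\"of, countably tight, or one of the last three listed properties. If $\theta>|X|$ is inaccessible, we can take $\cF\in V_\theta$.
\end{lemma}

\begin{proof}
All the properties can be tested using the base $\tau$. Put $\tau_x=\{U\in\tau:x\in U\}$.

For the first three properties, take $\Omega=\tau$ and the pairs $(\{\tau_y:y\in X\},\tau_x)$ for $x\in X$. The positive sets are the covers. So ``countably determined'' means Lindel\"of and ``selective'' means Rothberger, and the Menger property lies between them.

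For the next three, take one scheme for each $x\in X$, with $\Omega=X$ and the pairs $(\tau_x,U)$ for $U\in\tau_x$. The two notions now mean countable tightness and strong countable fan tightness at $x$.

For hereditarily Lindel\"of, take $\Omega=\tau$ and the pairs $(\{\tau_x\},\tau_x)$. A witness is a countable subfamily with the same union. For hereditarily separable, take $\Omega=X$ and the pairs $(\{U\},U)$ for $U\in\tau$. A witness is a countable dense subset. For c.c.c., take $\Omega=\tau$ and the pairs $(\{K_U\},K_U)$, where $U\in\tau$ and $K_U=\{U'\in\tau:U\cap U'\neq\es\}$. A witness is a countable subfamily whose union is dense in the union of the family.

For the last assertion, replace $X$ by a copy on the set $|X|$.
\end{proof}

\section{Preservation Properties of Single Steps}\label{sec:strong}

The following weakening of strong properness will be needed for the Mapping Reflection Principle.

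\begin{definition}\label{def:psp}
$\Q$ is \emph{piecewise strongly proper} if for all large regular $\mu$, for club many countable $M\prec H((2^\mu)^+)$, and for all $p\in\Q\cap M$, there is $q\leq p$ with this property:
\begin{itemize}
\item[$(*)$] For all $r\leq q$ and $z\in M\cap H(\mu)$, there are $M'\prec H(\mu)$ with $z\in M'\seq M$, and $\bar r\in\Q\cap M'$, such that every extension of $\bar r$ in $M'$ is compatible with $r$.
\end{itemize}
\end{definition}

Strongly proper posets satisfy this with $M'=M\cap H(\mu)$. We use two standard examples, in both of which $\bar r=r\cap M$. One is $\Add(\om,\om_1)$. The other is the \emph{$\in$-collapse} of $H(\vartheta)$, consisting of finite $\in$-chains of countable elementary submodels of $H(\vartheta)$, which gives $H(\vartheta)^V$ size $\aleph_1$.

The next two lemmas adapt arguments from \cite{GH,Marun} and \cite{ST}, respectively.

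\begin{lemma}\label{lem:psp}
A piecewise strongly proper poset is proper and preserves every countably determined scheme.
\end{lemma}

\begin{proof}
Let $M$ and $q$ be as in the definition. If $D\in M$ is dense and $r\leq q$, apply $(*)$ to $z=(\Q,D)$. An extension of $\bar r$ in $D\cap M'$ is compatible with $r$. So $q$ is $(M,\Q)$-generic.

Now let $M$ contain a countably determined scheme $\fX=(\Omega,\cA)$ and a name $\dot C$ for a subset of $\Omega$. We show that $q$ forces $\dot C\cap M$ to be a witness. Let $(\cH,K)\in\cA$, and let $r\leq q$ force that $\dot C$ is $\cH$-positive. Apply $(*)$ to $z=(\Q,\fX,\dot C)$, and put
$$C'=\{w\in\Omega:\exists t\leq\bar r\ (t\Vdash w\in\dot C)\}\in M'.$$
Since $\bar r$ is compatible with $r$, the set $C'$ is $\cH$-positive. It has a witness in $M'$, so there is $w\in C'\cap K\cap M'$. Some $t\leq\bar r$ in $M'$ forces $w\in\dot C$, and $t$ is compatible with $r$.
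\end{proof}

\begin{lemma}\label{lem:cohen}
$\Add(\om,\om_1)$ forces every countably determined scheme of the ground model to be selective.
\end{lemma}

\begin{proof}
Let $G$ be generic, and let $\la C_n:n<\om\ra\in V[G]$ be a sequence of nonempty subsets of $\Omega$. By Lemma \ref{lem:psp}, each $C_n$ has a nonempty witness $\{w_{n,k}:k<\om\}$. The array $\la w_{n,k}\ra$ lies in $V[G\res\ga]$ for some $\ga<\om_1$. Let $c\in\om^\om\cap V[G]$ be Cohen over $V[G\res\ga]$, and put $w_n=w_{n,c(n)}$. Suppose $(\cH,K)\in\cA$ and all $C_n$ are $\cH$-positive. Then for every $n$ some $w_{n,k}$ is in $K$. Since $K\in V$, genericity gives an $n$ with $w_n\in K$.
\end{proof}

\section{Basic Features of Mixed Iterations}\label{sec:mixed}

We work with chains $\la\B_\xi:\sigma\leq\xi\leq\lam\ra$ of complete Boolean algebras, where $\B_\sigma=\{0,1\}$ and each algebra is a complete subalgebra of the later ones. Allowing $\sigma>0$ avoids reindexing quotients. For $b\in\B_\lam$ put
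$$b\res\xi=\bigwedge\{a\in\B_\xi:b\leq a\}.$$
We use the following standard facts; see \cite{VAS}.

The map $b\mapsto b\res\xi$ preserves suprema, and $(a\we b)\res\xi=a\we(b\res\xi)$ for $a\in\B_\xi$. For $\xi\leq\eta$ we have $b\leq b\res\eta\leq b\res\xi=(b\res\eta)\res\xi$.

If $G$ is generic for $\B_\al$, then $\la\B_\xi/G:\al\leq\xi\leq\lam\ra$ is a chain of the same kind in $V[G]$, and $\B_\xi$ is equivalent to $\B_\al*(\B_\xi/\dot G)$. The quotient map $b\mapsto[b]$ preserves suprema and infima of sets in $V$, and commutes with $\res\xi$ for $\xi\geq\al$. Also $[b]\neq0$ iff $b\res\al\in G$. Two successive quotients amount to a single one. Finally we have \emph{mixing}: if $a\in\B_\al$ forces $\dot x\in\B_\xi/\dot G$, there is a unique $b\leq a$ in $\B_\xi$ with $a\Vdash[b]=\dot x$.

\begin{definition}
Let $\nu\in(\sigma,\lam]$ be a limit ordinal. A \emph{thread} at $\nu$ is a sequence $\la f_\xi:\sigma\leq\xi<\nu\ra$ of nonzero $f_\xi\in\B_\xi$ with $f_\eta\res\xi=f_\xi$ for $\xi\leq\eta$. It is \emph{admissible} if either
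\begin{enumerate}
\item it is eventually constant, or
\item for some $\be<\nu$, $f_\be$ forces in $\B_\be$ that $\cf(\nu)=\om$, and $f_{\xi+1}=f_\xi$ for all odd $\xi\in[\be,\nu)$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:mixed}
The chain is a \emph{mixed iteration} if the following hold.
\begin{enumerate}
\item For odd $\xi\in[\sigma,\lam)$, $\B_\xi$ forces that $\B_{\xi+1}/\dot G\cong\mathcal P(\om)$.
\item For limit $\nu\in(\sigma,\lam]$, the meet $\bigwedge f\in\B_\nu$ of any admissible thread $f$ at $\nu$ satisfies $(\bigwedge f)\res\xi=f_\xi$ for all $\xi$, and these meets are dense in $\B_\nu$.
\end{enumerate}
We call these meets the \emph{basic} elements of $\B_\nu$.
\end{definition}

An odd stage only chooses an atom, so it does not enlarge the model.

To construct a limit stage, order the admissible threads pointwise and take the completion, identifying elements of earlier algebras with eventually constant threads. If $f$ is admissible and $0\neq a\leq f_\xi$ with $a\in\B_\xi$, then the thread with values $a\we f_\eta$ for $\eta\geq\xi$ is admissible. Hence $\B_\xi$ embeds completely and $f\res\xi=f_\xi$. A thread lying below every $f_\xi$ is therefore pointwise below $f$, so $f=\bigwedge_\xi f_\xi$. This gives (2).

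\begin{lemma}
If $G$ is generic for $\B_\al$, then the quotient of a mixed iteration by $G$ is a mixed iteration in $V[G]$.
\end{lemma}

\begin{proof}
Only clause (2) needs attention. Let $F$ be an admissible thread of the quotient at $\nu$. Choose a name $\dot F$ and $a\in G$ forcing that $\dot F$ is an admissible thread, with a fixed alternative and a fixed ordinal witnessing this. Mixing gives $f_\xi\leq a$ with $a\Vdash[f_\xi]=\dot F_\xi$ for $\al\leq\xi<\nu$. Put $f_\xi=a\res\xi$ for $\xi<\al$. By the uniqueness in mixing, $f$ is an admissible thread. Thus $\bigwedge F=[\bigwedge f]$ has the required restrictions.

For density, suppose $[b]\neq0$. The elements $f_\al$, for admissible $f$ with $\bigwedge f\leq b$, are dense below $b\res\al$. So one of them is in $G$. The image of that thread is admissible, and its meet is below $[b]$.
\end{proof}

Fix a mixed iteration for the rest of this section.

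\begin{definition}
For $b\in\B_\lam$, let
$$e(b)=\{\xi\in[\sigma,\lam):\xi\text{ is odd and }b\res(\xi+1)\neq b\res\xi\}.$$
A nonzero $b$ is \emph{free} if $e(b)=\es$, and \emph{almost free} if $e(b)$ is finite.
\end{definition}

Thus a free condition places no constraint on the choices at odd stages, although what it does at even stages may depend on those choices. The following are immediate from the facts above:
\begin{itemize}
\item $e(b\res\al)=e(b)\cap\al$.
\item If $a\in\B_\al$ and $a\leq b\res\al$, then $e(a\we b)\seq e(a)\cup(e(b)\setminus\al)$.
\item In a quotient by a generic for $\B_\al$, we have $e([b])\seq e(b)\setminus\al$.
\item If $b\res\al$ forces that $[b]$ is free, then $e(b)\seq\al$.
\end{itemize}

\begin{lemma}\label{lem:dense}
The almost free elements are dense in each $\B_\nu$. For limit $\nu>\sigma$, so are the basic almost free elements.
\end{lemma}

\begin{proof}
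Argue by induction on $\nu$. If $\nu=\al+1$ and $b\neq0$, choose an almost free $a\leq b\res\al$ in $\B_\al$. Then $a\we b$ is almost free. If $\nu$ is a limit and $b$ is basic, then $e(b)\seq\al$ for some $\al<\nu$. Choosing $a$ in the same way makes $a\we b$ basic and almost free.
\end{proof}

The next lemma replaces a condition $u$ by the free condition ``follow $u$ for as long as the choices at odd stages allow it, and otherwise follow $p$.''

\begin{lemma}\label{lem:free}
Let $p$ be free and $u\leq p$ almost free. There are a free $p'$ with $u\leq p'\leq p$, and $d\in\B_\lam$, such that
\begin{enumerate}
\item $p'\res\eta\leq(u\res\eta)\vee d$ for all $\eta\in[\sigma,\lam]$;
\item $r\we\neg d\neq0$ whenever $r\neq0$ and $e(r)\cap e(u)=\es$.
\end{enumerate}
In particular, every free $r\leq p'$ is compatible with $u$.
\end{lemma}

\begin{proof}
For $\xi\in e(u)$ put $d_\xi=(u\res\xi)\we\neg(u\res(\xi+1))$. Let $d=\bigvee_{\xi\in e(u)}d_\xi$ and $p'=u\vee(p\we d)$. If $\xi<\eta$ then $d_\xi\in\B_\eta$, and if $\xi\geq\eta$ then $d_\xi\leq u\res\eta$. Therefore
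$$p'\res\eta=(u\res\eta)\vee\Big((p\res\eta)\we\bigvee_{\xi\in e(u)\cap\eta}d_\xi\Big).$$
This proves (1).

Let $\eta$ be odd, so that $p\res(\eta+1)=p\res\eta$. If $\eta\notin e(u)$, the formula has the same value at $\eta$ and $\eta+1$. If $\eta\in e(u)$, this is still true, because $d_\eta\leq p\res\eta$ and $(u\res(\eta+1))\vee d_\eta=u\res\eta$. So $p'$ is free.

For (2), meet $r$ with the elements $\neg d_\xi$ in increasing order of $\xi$. At step $\xi$ we have a nonzero $r\we a$ with $a\in\B_\xi$. Since $\xi\notin e(r)$,
$$(r\we a\we\neg d_\xi)\res(\xi+1)=(r\res\xi)\we a\we\neg d_\xi.$$
Now $(\neg d_\xi)\res\xi=\neg(u\res\xi)\vee(u\res\xi)=1$. So the restriction of the displayed element to $\xi$ is $(r\we a)\res\xi\neq0$. As $e(u)$ is finite, (2) follows.

The last assertion follows from (2) and from (1) with $\eta=\lam$.
\end{proof}

\section{The Iteration Theorem}\label{sec:iteration}

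The inductive hypothesis is a strong form of semiproperness.

\begin{definition}
A mixed iteration with last algebra $\B_\lam$ is \emph{freely semiproper} if for all large regular $\chi$, all countable $M\prec H(\chi)$ containing the iteration, and all free $p\in M$, there is a free $(M,\B_\lam)$-semigeneric $q\leq p$.
\end{definition}

As with semiproperness, it makes no difference if $M$ is required to contain one more fixed parameter.

\begin{lemma}\label{lem:twostep}\hfill
\begin{enumerate}
\item If the iteration is freely semiproper, then $\B_\lam$ is semiproper.
\item If the iteration up to $\al$ is freely semiproper, and $\B_\al$ forces that the quotient iteration is freely semiproper, then the whole iteration is freely semiproper.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a condition in $M$, extend it to an almost free $u\in M$. Apply Lemma \ref{lem:free} in $M$ with $p=1$. A free semigeneric condition below $p'$ is compatible with $u$.

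(2) Let $\al\in M$, and let $p\in M$ be free. Choose a free $(M,\B_\al)$-semigeneric $a\leq p\res\al$. It forces that there is a free $(M[\dot G],\B_\lam/\dot G)$-semigeneric condition below $[p]$. Mixing a name for one gives the required $q\leq p$, with $q\res\al=a$.
\end{proof}

\subsection{The Limit Case}

\begin{proposition}\label{prop:limit}
Let $\la\B_\xi:\sigma\leq\xi\leq\lam\ra$ be a mixed iteration with $\lam>\sigma$ a limit ordinal. Assume that
\begin{enumerate}
\item[(a)] for $\sigma\leq\al<\be<\lam$, $\B_\al$ forces that the quotient iteration on $[\al,\be]$ is freely semiproper;
\item[(b)] either $\cf(\lam)\leq\om_1$, or $\cf(\lam)>|\B_\xi|$ for all $\xi<\lam$.
\end{enumerate}
Then the iteration is freely semiproper. Moreover, if a scheme $\fX=(\Omega,\cA)$ is forced to be selective by $\B_\xi$ for every odd $\xi\in[\sigma,\lam)$, then $\B_\lam$ forces it to be selective.
\end{proposition}

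\begin{proof}
One construction proves both assertions. For the first, ignore all mention of $\fX$.

Let $\la\dot C_n:n<\om\ra$ be a sequence of $\B_\lam$-names for nonempty subsets of $\Omega$. Fix a large regular $\chi$ and a countable $M\prec H(\chi)$ containing the iteration, $\fX$, this sequence, and a free $p$. Put $\de=M\cap\om_1$ and $\lam^*=\sup(M\cap\lam)$. Let $\la\al_n:n<\om\ra$ be an increasing sequence of odd ordinals in $M\cap(\sigma,\lam)$, cofinal in $\lam^*$. Enumerate the $\B_\lam$-names in $M$ for ordinals below $\om_1^V$ as $\la\dot\tau_n:n<\om\ra$.\\

\textbf{Claim 1:} Let $G$ be generic for $\B_{\al_n}$ with $M[G]\cap\om_1=\de$. Then $M[G]\cap\lam\seq\lam^*$. Also, every basic $u\in M[G]$ of $\B_\lam/G$ is the meet of the elements $u\res\eta$ for $\al_n\leq\eta<\lam^*$.\\

\emph{Proof of Claim 1:} If $\cf(\lam)=\om$, then $\lam^*=\lam$ and both statements are clear. If $\cf(\lam)=\om_1$, the first statement follows using an increasing cofinal map $\om_1\to\lam$ in $M$. In the remaining case, the possible values of a $\B_{\al_n}$-name in $M$ for an ordinal below $\lam$ are bounded in $\lam$, and there is a bound in $M$.

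In these last two cases, no condition in an earlier algebra forces $\cf(\lam)=\om$, by semiproperness and by size, respectively. So admissible threads at $\lam$ are eventually constant. By elementarity, $u\in\B_\eta/G$ for some $\eta\in M[G]\cap\lam$. \hfill$\blacksquare$(Claim 1)\\

We construct free conditions $p\geq p_0\geq p_1\geq\cdots$ in $\B_\lam$ such that, with $q_n=p_n\res\al_n$,
\begin{enumerate}
\item[(i)] $q_n$ is $(M,\B_{\al_n})$-semigeneric;
\item[(ii)] $q_n$ forces in $\B_{\al_n}$ that $[p_n]\in M[\dot G]$;
\item[(iii)] $p_{n+1}\res(\al_n+1)=q_n$.
\end{enumerate}
By (a), choose a free semigeneric $q_0\leq p\res\al_0$ in $\B_{\al_0}$, and put $p_0=q_0\we p$.

Suppose $p_n$ is given. Work in $V[G]$, where $G\ni q_n$ is generic for $\B_{\al_n}$. Put $N=M[G]$, and let $\la c_k:k<\om\ra\in N$ list the atoms of $\B_{\al_n+1}/G$. Since $[p_n]$ is free, each $[p_n]\we c_k$ is nonzero. Regard $\B_\lam$-names as names for the quotient, and define the nonempty sets
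$$E_k=\{w\in\Omega:\text{some condition below }[p_n]\we c_k\text{ forces }w\in\dot C_n\}.$$
By (ii), $\la E_k:k<\om\ra\in N$. Choose in $N$ a sequence of points $w_k\in E_k$ as in the definition of selectivity. By Lemma \ref{lem:dense}, choose also in $N$ a sequence of basic almost free conditions
$$u_k\leq[p_n]\we c_k$$
such that $u_k$ forces $w_k\in\dot C_n$ and decides $\dot\tau_0,\dots,\dot\tau_n$.

Next let $G^+\supseteq G$ be the generic for $\B_{\al_n+1}$ which chooses $c_k$. Then $V[G^+]=V[G]$ and $M[G^+]=N$. The algebra $\B_\lam/G^+$ is the part of $\B_\lam/G$ below $c_k$, and we write $x^+$ for the image of $x$ in it. Apply Lemma \ref{lem:free} in $N$ to $u_k^+\leq[p_n]^+$, obtaining $p'$ and $d$. By (a), there is a free $(N,\B_{\al_{n+1}}/G^+)$-semigeneric $q'\leq p'\res\al_{n+1}$.

Back in $V$, fix names for all these choices. By mixing, let $p_{n+1}\leq q_n$ be the element such that
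$$q_n\Vdash_{\B_{\al_n+1}}[p_{n+1}]^+=p'\we q'.$$
Then (iii) holds and $p_{n+1}\leq p_n$. The set $e(p_{n+1})$ has no element below $\al_n$ because $q_n$ is free. It omits $\al_n$ by (iii). It has no element above $\al_n$ because $p'\we q'$ is free. The choice of $q'$ gives (i) for $n+1$. Finally, modulo a generic for $\B_{\al_{n+1}}$ containing $q_{n+1}$, the class of $p_{n+1}$ is the image of $p'\in N$. This gives (ii) and completes the recursion.

The $q_n$ determine a thread at $\lam^*$. It is admissible, because $\cf(\lam^*)=\om$ and the $q_n$ are free. Its meet $q\in\B_{\lam^*}$ is free, and $q\res\al_n=q_n$ for all $n$. Since the $p_n$ decrease,
\begin{equation}\label{eq:below}
q\leq p_n\res\eta\qquad\text{for all }n<\om\text{ and }\eta\in[\sigma,\lam^*).
\end{equation}

\textbf{Claim 2:} Let $r\leq q$ be almost free, and let $n$ be so large that $e(r)\cap[\al_n,\lam^*)=\es$. Let $G\ni r\res\al_n$ be generic for $\B_{\al_n}$. Then $[r]$ is compatible with \emph{every} condition $u_k$ chosen in $V[G]$ at step $n$.\\

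\emph{Proof of Claim 2:} Note that $q_n\in G$. Fix $k$, and let $G^+$ choose $c_k$. Since $r\res(\al_n+1)=r\res\al_n$, we have $[r]^+\neq0$. The finite set $e(u_k^+)$ belongs to $N$, so it is contained in $\lam^*$ by Claim 1. Hence it is disjoint from $e([r]^+)$. By Lemma \ref{lem:free}(2), $s=[r]^+\we\neg d$ is nonzero. For $\al_n<\eta<\lam^*$, \eqref{eq:below} and Lemma \ref{lem:free}(1) give
$$[r]^+\leq[p_{n+1}]^+\res\eta\leq p'\res\eta\leq(u_k^+\res\eta)\vee d.$$
So $s\leq u_k^+\res\eta$ for all these $\eta$. By Claim 1, $s\leq u_k^+$. \hfill$\blacksquare$(Claim 2)\\

Since $u_k\leq[p]$, Claim 2 shows that every almost free $r\leq q$ is compatible with $p$. Hence $q\leq p$. Given such an $r$ and $m<\om$, apply Claim 2 with $n\geq m$. The value which $u_k$ assigns to $\dot\tau_m$ is in $N\cap\om_1=\de$, so $r$ does not force $\dot\tau_m\geq\de$. Thus $q$ is semigeneric, and the first assertion is proved.

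For the second, let $\dot v_n$ name the point $w_k$ from step $n$, where $c_k$ is the atom chosen by the generic at stage $\al_n$.\\

\textbf{Claim 3:} For each $(\cH,K)\in\cA$, $q$ forces that if all $\dot C_n$ are $\cH$-positive, then $\dot v_n\in\dot C_n\cap K$ for some $n$.\\

\emph{Proof of Claim 3:} Let $r\leq q$ be almost free and force that all $\dot C_n$ are $\cH$-positive. Take $n$ and $G$ as in Claim 2. For each $k$, the nonzero condition $[r]\we u_k$ lies below $[p_n]\we c_k$ and forces that $\dot C_n$ is $\cH$-positive. So every $E_k$ is $\cH$-positive. By the choice of the points $w_k$, some $w_k$ is in $K$. For this $k$, the condition $[r]\we u_k$ forces $\dot v_n=w_k\in\dot C_n\cap K$. Hence $r$ does not force the conclusion to fail. \hfill$\blacksquare$(Claim 3)\\

Replacing $\dot v_n$ by an arbitrary element of $\dot C_n$ whenever $\dot v_n\notin\dot C_n$, we see that $q$ forces the required selection to exist. Given any almost free $u$, we may choose $M\ni u$ and take for $p$ the free condition which Lemma \ref{lem:free} provides for $u\leq1$. Then $q$ is compatible with $u$. So the selection is forced to exist outright.
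\end{proof}

\subsection{Completing the Induction}

\begin{theorem}\label{thm:iteration}
Let $\la\B_\xi:\xi\leq\lam\ra$ be a mixed iteration. Suppose that $\B_\xi$ forces $\B_{\xi+1}/\dot G$ to be semiproper for every even $\xi<\lam$, and that $\B_{\xi+2}$ forces $|\B_\xi|\leq\aleph_1$ whenever $\xi+2\leq\lam$. Then:
\begin{enumerate}
\item For all $\al<\nu\leq\lam$, $\B_\al$ forces that $\B_\nu/\dot G$ is semiproper.
\item If $\nu\leq\lam$ is a limit ordinal, and $\B_\xi$ forces a scheme $\fX\in V$ to be selective for every odd $\xi<\nu$, then so does $\B_\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
We show by induction on $\nu$ that (2) holds and that, for each $\al<\nu$, the quotient iteration on $[\al,\nu]$ is forced to be freely semiproper. By Lemma \ref{lem:twostep}(1), this suffices.

A single even step is freely semiproper because all its conditions are free. At a single odd step, the only free condition is $1$, and it is semigeneric. So Lemma \ref{lem:twostep}(2) handles successors.

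Let $\nu$ be a limit and $\al<\nu$. If $\cf(\nu)>|\B_\xi|$ for all $\xi<\nu$, this remains true of the quotient iteration after forcing with $\B_\al$, and Proposition \ref{prop:limit} applies. Otherwise, there is $\eta\in(\al,\nu)$ such that $\B_\eta$ forces $\cf(\nu)\leq\om_1$. Apply Proposition \ref{prop:limit} in the extension by $\B_\eta$. This gives (2), and Lemma \ref{lem:twostep}(2) gives free semiproperness on $[\al,\nu]$.
\end{proof}

\section{The Consistency of $\mm^{++}_\Phi(X)$}\label{sec:consistency}

With the iteration theorem available, we can follow the plan of Foreman, Magidor and Shelah \cite{FMS}. We use their theorem that every stationary set preserving poset is semiproper, provided the following reflection principle holds: for every regular $\kappa\geq\om_2$ and stationary $S\seq[H(\kappa)]^\om$, there is $Y\seq H(\kappa)$ of size $\aleph_1$, with $\om_1\seq Y$, such that $S\cap[Y]^\om$ is stationary in $[Y]^\om$.

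\begin{proposition}\label{prop:schemes}
Let $\theta$ be supercompact, and let $\cF\in V_\theta$ be a set of countably determined schemes. There is a semiproper $\theta$-c.c.\ poset of size $\theta$ which forces that $\theta=\aleph_2$, that all members of $\cF$ are selective, and that the $++$-axiom holds for every stationary set preserving poset which preserves all members of $\cF$.
\end{proposition}

\begin{proof}
Let $J:\theta\to V_\theta$ be a Laver function. Define a mixed iteration $\la\B_\xi:\xi\leq\theta\ra$, with $\B_\xi\in V_\theta$ for $\xi<\theta$, by forcing at each even stage $\xi$ with
$$\dot\Q_\xi*\dot{\mathbb E}_\xi*\Add(\om,\om_1).$$
Here $\dot\Q_\xi=J(\xi)$ if this is a $\B_\xi$-name for a semiproper poset preserving all members of $\cF$, and $\dot\Q_\xi$ is trivial otherwise. The poset $\dot{\mathbb E}_\xi$ is an $\in$-collapse large enough to give $\B_\xi$ and $\xi$ size at most $\aleph_1$.

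Theorem \ref{thm:iteration} applies, so $\B_\theta$ and its quotients are semiproper. By induction, all members of $\cF$ are selective at every stage $\xi>0$. Indeed, Lemmas \ref{lem:psp} and \ref{lem:cohen} handle even steps, odd steps add nothing, and Theorem \ref{thm:iteration}(2) handles limits, including $\theta$.

If $\nu=\theta$, or if $\nu<\theta$ has cofinality $\om_1$, then all admissible threads at $\nu$ are eventually constant. So $\bigcup_{\xi<\nu}\B_\xi$ is dense in $\B_\nu$. To check the chain condition, let $b_\nu\in\bigcup_{\xi<\theta}\B_\xi$ be nonzero for $\nu<\theta$. For $\nu$ of cofinality $\om_1$, choose a nonzero $a_\nu\leq b_\nu\res\nu$ in an earlier algebra. By Fodor's lemma, $a_\nu$ has a constant value $a$ on a stationary set. Take $\nu<\nu'$ in this set with $b_\nu\in\B_{\nu'}$. Then $0\neq a\we b_\nu\leq b_{\nu'}\res\nu'$, so $b_\nu$ and $b_{\nu'}$ are compatible. Thus $\B_\theta$ is $\theta$-c.c. It follows that $\B_\theta=\bigcup_{\xi<\theta}\B_\xi$ has size $\theta$ and forces $\theta=\aleph_2$.

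Let $G$ be generic for $\B_\theta$. We first prove the $++$-axiom in $V[G]$ for a semiproper $\Q$ which preserves all members of $\cF$. Fix dense sets $D_i$ and names $\dot S_i$ for $i<\om_1$. Choose a name $\dot\Q$ which is forced to have these properties of $\Q$. Let $j:V\to M$ have critical point $\theta$, with $j(J)(\theta)=\dot\Q$ and with $M$ closed under sufficiently long sequences.

Then $j(\cF)=\cF$, and the image of the iteration agrees with the original through $\B_\theta$. By the closure of $M$, the name $\dot\Q$ has the same two properties in $M$, so it is used at stage $\theta$. Let $H\supseteq G$ be generic for $j(\B_\theta)$, let $g\seq\Q$ be the generic added at stage $\theta$, and lift $j$ to $j:V[G]\to M[H]$. The filter generated by $j[g]$ belongs to $M[H]$, meets each $j(D_i)$, and interprets $j(\dot S_i)$ as $\dot S_i^g$. These sets are stationary in $M[G][g]$. They remain so in $M[H]$, because the rest of the forcing is semiproper. Elementarity gives the required filter in $V[G]$.

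It remains to verify the reflection principle in $V[G]$. Given $S\seq[H(\kappa)]^\om$, take an $\in$-collapse adding a surjection $\dot h$ from $\om_1$ onto the present $H(\kappa)$. It is proper, so $\dot S=\{i<\om_1:\dot h[i]\in S\}$ is forced to be stationary. By Lemma \ref{lem:psp}, the $++$-axiom applies to it. Choose a filter which interprets $\dot S$ as a stationary set $\bar S$ and which decides the following:
\begin{itemize}
\item each value of $\dot h$, and a preimage of each countable ordinal;
\item for each $i$, whether $i\in\dot S$, and if so, the set $\dot h[i]\in S$ and a preimage below $i$ of each of its elements.
\end{itemize}
The last requirement takes countably many dense sets for each $i$, using fixed enumerations of the members of $S$. The resulting function $h$ has $\om_1\seq h[\om_1]$ and $h[i]\in S$ for all $i\in\bar S$. So $Y=h[\om_1]$ is as required.
\end{proof}

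\begin{theorem}\label{thm:main}
Let $\theta$ be supercompact and $\kappa<\theta$. For $i<\kappa$, let $X_i$ be a space of size less than $\theta$ with a listed property $\Phi_i$. Then there is a semiproper $\theta$-c.c.\ poset of size $\theta$ which forces the following:
\begin{enumerate}
\item $\theta=\aleph_2$, and each $X_i$ has $\Phi_i$.
\item The $++$-axiom holds for every stationary set preserving poset which preserves $\Phi_i$ of $X_i$ for all $i<\kappa$.
\end{enumerate}
In particular, for a single space $X$ with a listed property $\Phi$, the extension satisfies that $X$ has $\Phi$ and that $\mm^{++}_\Phi(X)$ holds.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:schemes} to the union $\cF$ of the sets given by Lemma \ref{lem:capture}. Part (1) of that lemma gives (1). By part (2), any poset as in (2) preserves all members of $\cF$.
\end{proof}

\section{The Optimality of the Consistency Theorem}\label{sec:optimal}

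\subsection{The Class of Posets}

\begin{theorem}\label{thm:maximal}
Suppose each $\Phi_i$ is Lindel\"of, countably tight, or one of the last three listed properties. In the model of Theorem \ref{thm:main}, the following are equivalent for every poset $\Q$:
\begin{enumerate}
\item The forcing axiom holds below every condition of $\Q$.
\item $\Q$ is stationary set preserving and preserves $\Phi_i$ of $X_i$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:main} shows that (2) implies (1). Assume (1). Then $\Q$ is stationary set preserving by \cite{FMS}. By Lemma \ref{lem:capture}, it suffices to show that $\Q$ preserves each $(\Omega,\cA)\in\cF$. In our model, $\Omega$ and each $\cH$ occurring in $\cA$ have size at most $\aleph_1$. Write $\Omega$ as an increasing union of countable sets $\Omega_\de$, $\de<\om_1$.

Suppose $q$ forces that $\dot C$ has no witness. Then for each $\de$ it forces that some $(\cH,K)\in\cA$ has $\dot C$ $\cH$-positive and $\dot C\cap\Omega_\de\cap K=\es$. Take a filter below $q$ which, for each $\de$, decides such a pair $(\cH_\de,K_\de)$ and decides a point of $\dot C$ in each member of $\cH_\de$. This takes $\aleph_1$ dense sets, using fixed enumerations of the sets $\cH$. Let $C$ be the set of points forced into $\dot C$ by the filter. For every $\de$, $C$ is $\cH_\de$-positive and $C\cap\Omega_\de\cap K_\de=\es$. So $C$ has no witness, a contradiction.
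\end{proof}

\subsection{The Size of the Space}

A function $g:\ga\to2$ is \emph{fresh} over a model if it is not in the model but all its proper initial segments are.

Fix an ordinal $\al$, and put $X_\al=(2^{\leq\al})^V$. Write $\la t\ra=\{s\in X_\al:t\seq s\}$. Give $X_\al$ the topology generated by the sets $\la t\ra$, for $t$ of successor length, and their complements. In $V$ this space is compact Hausdorff: identifying a point with its set of initial segments of successor length makes it a closed subspace of a Cantor cube. Every neighborhood of a point $t$ of limit length contains $\la t\res\be\ra\setminus\la t\ra$ for all large $\be<\dom(t)$.

Let $Y_\al=X_\al\cup\{\infty\}$, where now the points of $X_\al$ are isolated. The basic neighborhoods of $\infty$ are the complements of finite unions of sets $\{s:s\seq t\}$, $t\in X_\al$.

\begin{lemma}\label{lem:fresh}
In $V$ or any generic extension, the following are equivalent:
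\begin{enumerate}
\item No function whose length is at most $\al$ and of uncountable cofinality is fresh over $V$.
\item $X_\al$ is Lindel\"of.
\item $Y_\al$ is countably tight.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $g:\ga\to2$ violates (1). The complements of the sets $\la g\res(\be+1)\ra$, $\be<\ga$, cover $X_\al$ and have no countable subcover. Also $\infty$ is in the closure of $\{g\res\be:\be<\ga\}$, but not in the closure of any countable subset. So (2) and (3) fail. From now on assume (1).

For (3), let $\infty$ be in the closure of $C\seq X_\al$. Any infinite antichain has $\infty$ in its closure, so suppose $C$ contains none. A tree with no infinite antichain is a finite union of chains. So $\infty$ is in the closure of a chain $C'\seq C$. Then $\bigcup C'$ is fresh, so its length has countable cofinality. A countable cofinal subset of $C'$ has $\infty$ in its closure.

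For (2), fix an open cover, and call a set \emph{small} if countably many members cover it. Let $S=\{t:\la t\ra\text{ is not small}\}$, and suppose $\es\in S$. The tree $S$ has no maximal nodes. Say that $t$ \emph{splits} if both its immediate successors are in $S$.

If $t$ has limit length, then $\la t\res\be\ra\setminus\la t\ra$ is small for large $\be$. So the splitting nodes below $t$ are bounded. It follows that each point has only finitely many splitting nodes below it. By induction on the length of $t$, it also follows that
\begin{equation}\label{eq:small}
\la s\ra\setminus\la t\ra\text{ is small if }s\seq t\in S\text{ and no }u\text{ with }s\seq u\subsetneq t\text{ splits.}
\end{equation}

Every $s\in S$ has a splitting extension. Otherwise $S\cap\la s\ra$ is a chain, whose union $g$ has limit length and is not in $S$. If $g\in V$, then $\la s\ra$ is the union of the small sets $\la s\ra\setminus\la g\res\be\ra$, $\la g\res\be\ra\setminus\la g\ra$ and $\la g\ra$, for a large $\be$. If $g\notin V$, its length has countable cofinality by (1), and $\la s\ra$ is a countable union of sets $\la s\ra\setminus\la g\res\be\ra$. In both cases $\la s\ra$ is small, a contradiction.

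Let $s^*$ be the least splitting extension of $s\in S$. For $\rho\in2^{<\om}$ define $s_\es=\es$ and $s_{\rho^\frown i}=(s_\rho^*)^\frown i$. Each $t\in X_\al$ extends a longest $s_\rho$, and then $t\in(\la s_\rho\ra\setminus\la s_\rho^*\ra)\cup\{s_\rho^*\}$. By \eqref{eq:small}, $X_\al$ is small, a contradiction.
\end{proof}

We will use the following known facts.
\begin{enumerate}
\item[(F1)] If $\ps$ is $\theta$-c.c.\ and $\mathbb A$ is ${<}\theta$-closed, with $\theta$ regular, then $\ps$ is $\theta$-c.c.\ in $V^{\mathbb A}$ and $\mathbb A$ is ${<}\theta$-distributive in $V^\ps$ (Easton's lemma).
\item[(F2)] If $\kappa>\om$ is regular and $\ps\times\ps$ is $\kappa$-c.c., then $\ps$ adds no fresh function whose length has cofinality at least $\kappa$; see \cite{Unger}.
\item[(F3)] No fresh function whose length has uncountable cofinality is added by a strongly proper poset \cite{Mitchell06}, or by Cohen forcing followed by a $\sigma$-closed poset \cite{Hamkins}.
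\item[(F4)] If a tree has no uncountable chains, the poset of finite approximations to a map into $\om$ which is injective on chains is c.c.c.\ \cite{BMR}. So is its square, which is the same poset for two disjoint copies of the tree.
\end{enumerate}

\begin{theorem}\label{thm:size}
Suppose $V=V_0[c]$, where $c$ is a Cohen real over $V_0$, and let $\theta$ be weakly compact in $V$. There are a compact Hausdorff space $X$ and a countably tight Tychonoff space $Y$, both of size $\theta$, such that in every $\theta$-c.c.\ extension $W$ of $V$ with $\theta=\aleph_2^W$:
\begin{enumerate}
\item if $X$ is Lindel\"of, then $\mm_L(X)$ fails;
\item if $Y$ is countably tight, then $\mm_{CT}(Y)$ fails.
\end{enumerate}
\end{theorem}

Since a Cohen real preserves supercompactness, Theorem \ref{thm:main} becomes false if spaces of size $\theta$ are allowed.

\begin{proof}
Let $X$ be the one-point compactification of $\bigoplus_{\al<\theta}X_\al$, and let $Y=\bigoplus_{\al<\theta}Y_\al$. By Lemma \ref{lem:fresh}, in any extension both ``$X$ is Lindel\"of'' and ``$Y$ is countably tight'' are equivalent to:
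\begin{itemize}
\item[$(\dagger)$] No function whose length is below $\theta$ and of uncountable cofinality is fresh over $V$.
\end{itemize}
Let $W=V[G]$ satisfy $(\dagger)$, where $G$ is generic for the $\theta$-c.c.\ poset $\ps$. We find in $W$ a stationary set preserving $\Q$ which preserves $(\dagger)$ and for which the forcing axiom fails. The last two of its three steps follow Baumgartner's method for sealing a tree \cite{Baumgartner}.

First add $f:\theta\to2$ by $\Add(\theta,1)^V$. Then force with an $\in$-collapse which gives $(2^\theta)^{V_0}$ size $\aleph_1$, and call the resulting model $W'$.

Every $y:\theta\to2$ in $W'$ whose proper initial segments are in $V_0$ belongs to $V_0$. Indeed, $y\in W[f]=V[f][G]$ by (F3). By weak compactness $\ps\times\ps$ is $\theta$-c.c., and it remains so in $V[f]$ by (F1). So $y\in V[f]$ by (F2). Finally $y\in V_0$ by (F3).

Work in $W'$, and let $I=[\om,\om_1)$. Enumerate $(2^\theta)^{V_0}$ as $\la b_i:i\in I\ra$. Let $\la\theta_j:j\in I\ra$ be an increasing sequence of uncountable $V_0$-cardinals cofinal in $\theta$. Put $T_\be=(2^\be)^{V_0}$ and
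$$T^*=\bigcup_{j\in I}\{t\in T_{\theta_j}:t\not\seq b_i\text{ for all }i\in I\cap j\}.$$
An uncountable chain in $T^*$ would have some $b_i$ as its union, which is impossible. The third step of $\Q$ adds $h:T^*\to\om$ as in (F4). For $t\in T_{\theta_j}\setminus T^*$, let $h(t)$ be the least $i\in I\cap j$ with $t\seq b_i$. Then
\begin{equation}\label{eq:seal}
\begin{gathered}
h(t)<j\text{ for }t\in T_{\theta_j};\\
\text{if }s\subsetneq t\text{ and }h(s)=h(t)=i,\text{ then }i\in I\text{ and }t\seq b_i.
\end{gathered}
\end{equation}
The first step of $\Q$ is ${<}\theta$-distributive over $W$, and the other two are proper. So $\Q$ is stationary set preserving. It preserves $(\dagger)$ by (F1)--(F4).

Let $\la s_n:n<\om\ra$ list the Cohen conditions. For an uncountable $V_0$-cardinal $\al$ and $y:\al\to2$, define $y^c:\al\to2$ by
$$y^c(\xi)=1\iff\exists n\,\big(y(\om\cdot\xi+n)=1\text{ and }s_n\seq c\big).$$
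Using nice names, every function $\al\to2$ in $V$ is $y^c$ for some $y\in V_0$. Since $f\notin V$, for each $i\in I$ there are $j_i\in I$ and $\zeta_i<\theta_{j_i}$ with $f(\zeta_i)\neq b_i^c(\zeta_i)$.

Now suppose the forcing axiom holds for $\Q$ in $W$. Fix in $W$ surjections $\pi_\be:\om_1\to T_\be$ for $\be<\theta$. Take a filter deciding all of the objects
$$\theta_j,\quad f\res\theta_j,\quad b_i,\quad j_i,\quad\zeta_i,\quad h(\pi_{\theta_j}(\nu))\qquad(i,j\in I,\ \nu<\om_1),$$
and mark the decided values with bars. Then $\al=\sup_j\bar\theta_j$ is a $V_0$-cardinal below $\theta$, of cofinality $\om_1$ in $W$. We obtain $\bar f:\al\to2$, with all proper initial segments in $V$, and a function $\bar h$ on $\bigcup_jT_{\bar\theta_j}$. They satisfy the barred version of \eqref{eq:seal}, and $\bar f(\bar\zeta_i)\neq\bar b_i^c(\bar\zeta_i)$ for all $i\in I$, since each instance involves only finitely many decided values.

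By $(\dagger)$, $\bar f\in V$. So $\bar f=y^c$ for some $y\in V_0$. By Fodor's lemma, $\bar h(y\res\bar\theta_j)$ takes a single value $i$ for uncountably many $j$. Then $y\seq\bar b_i$ by \eqref{eq:seal}, and so $\bar f\seq\bar b_i^c$. This contradicts the choice of $\bar\zeta_i$.
\end{proof}

\section{Applications and Questions}\label{sec:applications}

\subsection{Mapping Reflection}

We recall Moore's principle \cite{Moore}. Let $Z$ be uncountable and $\vartheta$ regular with $[Z]^\om\in H(\vartheta)$. The sets $[x,Y]=\{Y'\in[Z]^\om:x\seq Y'\seq Y\}$, for finite $x\seq Y$, generate a topology on $[Z]^\om$. Let $\Sigma$ be defined on a club of countable $N\prec H(\vartheta)$. Suppose each $\Sigma(N)\seq[Z]^\om$ is open and meets $E\cap N$ for every club $E\seq[Z]^\om$ in $N$. The principle $\mrp$ says that, for every such $\Sigma$, there is a continuous $\in$-chain $\la N_\nu:\nu<\om_1\ra$ in $\dom(\Sigma)$ such that, for each limit $\nu>0$, $N_\xi\cap Z\in\Sigma(N_\nu)$ for all large $\xi<\nu$.

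$\mrp$ implies $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$ and the failure of $\square(\kappa)$ for all regular $\kappa>\om_1$ \cite{Moore}. It also implies the Singular Cardinal Hypothesis \cite{Viale}.

Miyamoto and Yorioka \cite{MY} showed that instances of $\mrp$ can be forced with finite conditions. We use that idea together with Moore's original properness argument.

\begin{theorem}\label{thm:MRP}
If $X$ has a listed property $\Phi$, then $\pfa_\Phi(X)$ implies $\mrp$.
\end{theorem}

\begin{proof}
Suppose $\Q$ is piecewise strongly proper. By Lemmas \ref{lem:capture}, \ref{lem:psp} and \ref{lem:cohen}, $\Q*\Add(\om,\om_1)$ is proper and preserves $\Phi$ of $X$. So the forcing axiom holds for this iteration, and hence for $\Q$.

Fix $\Sigma$, and write $\de_N=N\cap\om_1$. Let $\Q$ consist of the triples $p=(\cN_p,d_p,a_p)$ satisfying the following, ordered by coordinatewise reverse inclusion.
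\begin{enumerate}
\item $\cN_p$ is a finite $\in$-chain in $\dom(\Sigma)$.
\item $d_p\seq\om_1\times H(\vartheta)$ is a finite set of \emph{promises}. If $(\ga,x)\in d_p$, $N\in\cN_p$ and $\ga<\de_N$, then $x\in N$.
\item $a_p$ assigns to each $N\in\cN_p$ an ordinal $a_p(N)<\de_N$. If $N'\in N$ are in $\cN_p$ and $a_p(N)<\de_{N'}$, then $N'\cap Z\in\Sigma(N)$.
\end{enumerate}
Let $\ga_p(N)$ be the largest $\de_{N'}$ with $N'\in\cN_p\cap N$, or $0$ if there is none. If $p\in N\in\dom(\Sigma)$, we can add $N$ to $p$ with $a(N)=\ga_p(N)$. If $x\in N\in\cN_p$, we can add the promise $(\ga_p(N),x)$.\\

\textbf{Claim:} $\Q$ is piecewise strongly proper.\\

\emph{Proof of Claim:} Let $\mu$ be large, and let $M$ as in Definition \ref{def:psp} contain all relevant objects. Then $N^*=M\cap H(\vartheta)\in\dom(\Sigma)$. Given $p\in M$, let $q$ be obtained by adding $N^*$. Fix $r\leq q$ and $z\in M\cap H(\mu)$.

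For each pair $N''\in N$ in $\cN_r$ with $a_r(N)<\de_{N''}$, choose a finite $x\seq N''\cap Z$ with $[x,N''\cap Z]\seq\Sigma(N)$. Extending $r$, we may assume that it contains all the promises $(\ga_r(N''),x)$. Let $r_0\in M$ be the condition obtained by intersecting each coordinate of $r$ with $M$.

The traces on $Z$ of countable elementary submodels of $H(\mu)$ containing $z$, $\Q$ and $r_0$ include a club which belongs to $N^*$. So there is such a submodel $M'\in M$ with $M'\cap Z\in\Sigma(N^*)$. Choose a finite $x^*\seq M'\cap Z$ with $[x^*,M'\cap Z]\seq\Sigma(N^*)$. Let $\bar r\in M'$ be $r_0$ together with the promise $(\ga_r(N^*),x^*)$.

Let $t\leq\bar r$ be in $M'$. We check that the coordinatewise union of $t$ and $r$ is a condition. Clause (1) holds because $t\in N^*$. The promises of $t$ belong to $N^*$, so they are kept by the models of $r$ from $N^*$ on. A promise $(\ga,x)$ of $r$ belongs to $\bar r$ if $\ga<\de_{N^*}$, and otherwise it is vacuous for the models of $t$. This gives (2).

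For (3), the only new case is $N\in\cN_r\setminus M$ and $N'\in\cN_t\setminus\cN_r$ with $a_r(N)<\de_{N'}$. Let $N''$ be the least model of $r$ with $N'\in N''$. Then $\ga_r(N'')<\de_{N'}$. If $N''\in N$, the promise added for this pair gives $N'\cap Z\in[x,N''\cap Z]\seq\Sigma(N)$. Otherwise $N''=N=N^*$, and $N'\cap Z\in[x^*,M'\cap Z]\seq\Sigma(N)$. \hfill$\blacksquare$(Claim)\\

Fix an enumeration $\{x^N_n:n<\om\}$ of each $N\in\dom(\Sigma)$. For $\de<\om_1$ and $n<\om$, the following sets are dense:
\begin{itemize}
\item the set of $p$ containing a model $N$ with $\de_N>\de$;
\item the set of $p$ such that either no extension of $p$ contains a model $N$ with $\de_N=\de$, or $p$ contains such an $N$ and the promise $(\ga_p(N),x^N_n)$.
\end{itemize}
The models occurring in a filter which meets these sets form an $\in$-chain $\la N_\nu:\nu<\om_1\ra$. Let $\nu>0$ be a limit. Each $x\in N_\nu$ occurs in a promise $(\ga,x)$ with $\ga\leq\de_{N_\xi}$ for some $\xi<\nu$, so $x\in N_{\xi+1}$. Thus the chain is continuous. In particular $a(N_\nu)<\de_{N_\xi}$ for all large $\xi<\nu$, and (3) finishes the proof.
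\end{proof}

\subsection{Open Graphs and $P$-Ideals}

The axiom $\oga$ implies $\mathfrak b>\aleph_1$ \cite{Todorcevic}. The dichotomy $\pid$ implies that, for each $P$-ideal $\mathcal I$ of countable subsets of $\om_1$ containing the finite sets, there is an uncountable $S\seq\om_1$ such that either $[S]^\om\seq\mathcal I$, or $S$ has finite intersection with every member of $\mathcal I$.

\begin{theorem}\label{thm:examples}
Assume $\diamondsuit$. There are Tychonoff spaces $X$ and $Y$ of size $\aleph_1$, with $X$ Lindel\"of and $Y$ countably tight, such that $\oga$ and $\pid$ both fail in every $\om_1$-preserving extension in which $X$ is Lindel\"of or $Y$ is countably tight.

Consequently, relative to a supercompact cardinal, neither $\mm^{++}_L(X)$ nor $\mm^{++}_{CT}(Y)$ implies $\oga$ or $\pid$.
\end{theorem}

\begin{proof}
We take $X=X^0\oplus X^1\oplus X^2$ and $Y=Y^0\oplus Y^1\oplus Y^2$, with summands as follows.

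By $\diamondsuit$ there is a Souslin tree $T\seq\om^{<\om_1}$ which is closed under finite changes and in which any two nodes on a level differ finitely; see \cite{Larson}. For $i<2$ and $t\in T$, put $t_i=\{\xi:t(\xi)\equiv i\pmod2\}$. Let $\mathcal I_i$ be the ideal generated by the sets $t_i$. In any $\om_1$-preserving extension these generate $P$-ideals, and members of $\mathcal I_0$ and $\mathcal I_1$ have finite intersection. So $\pid$ fails for $\mathcal I_1$ whenever the following holds:
\begin{itemize}
\item[$(\ddagger)$] For every uncountable $S\seq\om_1$ and $i<2$, some $S\cap t_i$ is infinite.
\end{itemize}

Let $X^i\seq\om^{\om_1}$ consist of the nodes of $T$ continued with constant value $i$. To see that $X^i$ is Lindel\"of, take a cover by basic open sets, viewed as finite partial functions. By closure under finite changes, the nodes containing a member of the cover are dense in $T$. Since $T$ is Souslin, they include a whole level $T_\de$. So countably many members cover all points arising from nodes of height at least $\de$, and only countably many points remain.

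Suppose $X^i$ is Lindel\"of in an $\om_1$-preserving extension, and $S$ is uncountable. The sets $\{x:x(\xi)\equiv i\pmod 2\}$, $\xi\in S$, cover $X^i$. So those with $\xi\in S\cap\de$ cover it, for some $\de<\om_1$. Thus $S\cap t_i\neq\es$ for every $t\in T_\de$. By closure under finite changes, these sets are infinite. Hence $(\ddagger)$ holds whenever $X^0$ and $X^1$ are Lindel\"of, and in particular in $V$.

Let $Y^i=\om_1\cup\{\infty\}$, where countable ordinals are isolated and the neighborhoods of $\infty$ are the complements of members of $\mathcal I_i$. This space is countably tight exactly when every uncountable set has a countable subset outside $\mathcal I_i$. For $t\in T_\de$, the sets $t_0$ and $t_1$ partition $\de$. So $Y^0$ and $Y^1$ are both countably tight exactly when $(\ddagger)$ holds.

For $X^2$ we use Michael's construction \cite{Michael}. By $\ch$, choose irrationals $x_\al$ ($\al<\om_1$) such that, for each $n$ and dense open $U\seq\mathbb R^n$, all injective $n$-tuples from some tail of the sequence lie in $U$. For instance, take $x_\al$ Cohen over a countable model containing the earlier points and the first $\al$ reals. Let $X^2$ consist of the rationals, with their usual neighborhoods, and the points $x_\al$, made isolated.

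Every $(X^2)^n$ is Lindel\"of, by induction on $n$. Indeed, countably many members of a given cover take care of the rational tuples together with a dense open Euclidean set. What remains lies in countably many copies of $(X^2)^{n-1}$, obtained by fixing a coordinate or equating two coordinates. On the other hand, if $\mathfrak b>\aleph_1$ in an $\om_1$-preserving extension, then uncountably many $x_\al$ lie in one compact set of irrationals. They form a closed discrete subset of $X^2$. So $\oga$ fails as long as $X^2$ is Lindel\"of.

Finally, let $\mathcal U$ be the base of $X^2$ consisting of finite unions of isolated points and traces of bounded rational intervals. Let $Y^2=\mathcal U\cup\{\infty\}$, where the points of $\mathcal U$ are isolated. The basic neighborhoods of $\infty$ are the sets $\{\infty\}\cup\{U:F\seq U\}$ for finite $F\seq X^2$. Then $\infty$ is in the closure of $C\seq\mathcal U$ iff $\{U^n:U\in C\}$ covers $(X^2)^n$ for all $n$. So $Y^2$ is countably tight. In any extension, its countable tightness implies that $X^2$ is Lindel\"of: apply it to the finite unions of members of a basic cover.

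For the last assertion, force $\diamondsuit$ by a small poset and apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Strategic Properties}\label{sec:games}

In the Rothberger and Menger games, player I plays open covers, and player II selects one member or finitely many members, respectively, trying to form a cover. By theorems of Hurewicz and Pawlikowski (see \cite{Pawlikowski}), player I has no winning strategy exactly when the space has the corresponding property. So Theorem \ref{thm:main} covers these versions. The existence of a winning strategy for II in the Rothberger game is preserved by every forcing \cite[Theorem B]{LHM}, so the corresponding axioms are the unrestricted ones. In the remaining case the consistency theorem fails.

\begin{proposition}
Assume $\ch$, let $X=2^\om$, and let $\Phi$ be ``II has a winning strategy in the Menger game.'' There is no $\om_1$-preserving extension in which $X$ has $\Phi$ and $\pfa_\Phi(X)$ holds.
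\end{proposition}

\begin{proof}
Work in such an extension. For separable metrizable spaces, $\Phi$ is equivalent to $\sigma$-compactness \cite{Telgarsky}. So $X$ is $\sigma$-compact and of size $\aleph_1$, which implies $\ch$. Posets adding no reals keep $X$ $\sigma$-compact. Moore's posets for $\mrp$ \cite{Moore} are proper and add no reals. So $\pfa_\Phi(X)$ gives $\mrp$, contradicting $\ch$.
\end{proof}

\subsection{Questions}

The poset in the proof of Theorem \ref{thm:size} is only shown to be stationary set preserving. This leaves the following open.

\begin{question}
Let $\theta$ be supercompact and $X$ a Lindel\"of space of arbitrary size. Is there a $\theta$-c.c.\ extension in which $\theta=\aleph_2$, $X$ is Lindel\"of, and $\pfa_L(X)$ holds?
\end{question}

Theorem \ref{thm:examples} shows that $\oga$ and $\pid$ depend on the space, but it does not classify the spaces.

\begin{question}
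Is there a topological characterization of the Lindel\"of spaces $X$ for which $\pfa_L(X)$ implies $\pid$, or $\oga$?
\end{question}

\end{document}
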